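\documentclass[aps,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{On unstable modes of the Rubakov-Shaposhnikov model in any dimension\\
and for any physical cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The unstable scalar modes of the Rubakov-Shaposhnikov compactification are counted
analytically, for any number of large dimensions and for the whole family of solutions
which end on a naked singularity. Every angular harmonic $|m|\geq2$ carries exactly one
tachyon, and $|m|=1$ carries none unless the axis has a deficit angle. In the original
six dimensional model the squared mass obeys
$\Lambda|m|^{3/4}<-k^2<(5/3)^{3/8}\Lambda|m|^{3/4}$, so the growth rates are unbounded.
No value of $\Lambda_{\rm phys}$ in this family removes the instability, and in six
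dimensions an $m=0$ tachyon is added precisely when $\Lambda_{\rm phys}>\Lambda/4$.
The same argument proves that the negative mass Schwarzschild-Tangherlini solution is
unstable in every dimension and in every multipole $\ell\geq2$.
\end{abstract}
\maketitle

\section{Introduction}

In 1983 Rubakov and Shaposhnikov showed that six dimensional gravity with a cosmological
constant $\Lambda$ has warped solutions in which the four dimensional cosmological constant
$\Lambda_{\rm phys}$ is a constant of integration \cite{rs83}. The internal space has an axis
of rotation at one end and a naked singularity at the other.

Perturbations of the solution with $\Lambda_{\rm phys}=0$ were first studied by Lavrelashvili
and Tinyakov \cite{lt85}. Their instability argument contained an error, which was corrected by
Lavrelashvili \cite{l10}. He showed that the tensor sector, the vector sector and the scalar
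harmonic $m=0$ have no tachyons. By numerical integration he found no negative mode for $m=1$
and one for each $2\leq m\leq10$. The masses of these modes were not determined, and it was
left open whether a nonzero $\Lambda_{\rm phys}$ could stabilize the model. Related work on
six dimensional flux compactifications \cite{ymsk06,ksm07} deals with axisymmetric perturbations.

A similar instability is known for the four dimensional Schwarzschild solution with negative
mass. After the first analysis in \cite{ghi05}, Gleiser and Dotti found growing modes in closed
form \cite{gd06}. Cardoso and Cavagli\`a identified them as algebraically special modes and
included a cosmological constant \cite{cc06}. They posed the extension to higher dimensions,
where the superpartner relation behind the closed form is not available, as a further problem.

The aim of this paper is to solve both problems analytically. We count the scalar tachyons
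for all $m$, in all dimensions and for all values of $\Lambda_{\rm phys}$ on the singular
branch. We enclose the masses of the $m\neq0$ tachyons between explicit bounds,
Eq.~(\ref{bounds}), and we prove the instability of the negative mass solution in higher
dimensions, Eq.~(\ref{STbounds}). The count and both bounds come from one identity,
Eq.~(\ref{key}), applied to three trial functions.

\section{Spontaneous compactification with arbitrary cosmological constant}

Let $n\geq2$ be the number of large dimensions, and take the signature $(-+\dots+)$.
The equations $\hat R_{AB}-\frac12\hat g_{AB}\hat R+\Lambda\hat g_{AB}=0$ in $n+2$ dimensions
have the solutions
\be\label{metric}
ds^2=r^2g_{\mu\nu}dx^\mu dx^\nu+\frac{dr^2}{F}+F\,d\tau^2,\qquad
F=K-\lambda r^2+\frac{\mu}{r^{n-1}},
\ee
which are double Wick rotations of static black hole metrics (see e.g. \cite{ksm07}).
Here $g_{\mu\nu}$ has constant curvature $K$, and
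\be
\Lambda=\tfrac12n(n+1)\lambda,\qquad \Lambda_{\rm phys}=\tfrac12(n-1)(n-2)K .
\ee
We normalize the warp factor to one on the axis. Thus $F(1)=0$ and $\mu=\lambda-K$.

It is convenient to introduce
\be
a=-\frac{F'}{2r}=\lambda+\frac{(n-1)\mu}{2r^{n+1}},\qquad
b=F-\frac{rF'}2=K+\frac{(n+1)\mu}{2r^{n-1}},\qquad
\gamma=\tfrac12n(n^2-1)\mu ,
\ee
where a prime denotes $d/dr$. These functions satisfy
\be\label{ab}
b=F+r^2a,\qquad b'=r^2a'=-\frac{\gamma}{nr^n},\qquad a(1)=b(1)\equiv\kappa .
\ee
Our only assumptions on the parameters are
\be\label{branch}
\mu>0,\qquad\kappa>0 .
\ee
Then $a$ and $b$ are positive and decreasing on $(0,1]$, and $F>0$ on $(0,1)$.
The internal space extends from the axis $r=1$ to the naked singularity $r=0$.
For $\Lambda\geq0$ the second condition follows from the first, which for $n=4$ reads
$\Lambda_{\rm phys}<3\Lambda/10$. At $\Lambda_{\rm phys}=3\Lambda/10$ the singularity
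disappears and the metric is that of six dimensional de Sitter space.

We set $\tau=\delta\,\theta/\kappa$, where $\theta$ has period $2\pi$ and $0<\delta\leq1$.
The axis is smooth for $\delta=1$. Otherwise it has the deficit angle $2\pi(1-\delta)$ of a
brane with positive tension. The solution studied in \cite{lt85,l10} has $n=4$, $K=0$,
$\delta=1$ and $r^{5/2}=\cos(\sqrt{5\Lambda/8}\,\rho)$, where $\rho$ is the distance
from the axis.

\section{Stability analysis}

\subsection{The equations of motion}\label{eqs}

Consider a scalar perturbation proportional to $e^{im\theta}\,\mathbb S(x)$, where
$\Box_g\mathbb S=k^2\mathbb S$. The eigenvalue $k^2\neq0$ is the squared mass in $n$ dimensions,
and a tachyon is a mode with $k^2<0$. By reflection we may take $m\geq0$. We write
\be
q=-k^2,\qquad \nu=m/\delta,\qquad\omega=\nu\kappa ,
\ee
so that $e^{im\theta}=e^{i\omega\tau}$. In the longitudinal gauge the nonzero amplitudes are
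$\delta\hat g_{\mu\nu}=2r^2\psi g_{\mu\nu}$ and the internal components $h_{ij}$.
They coincide with the gauge invariants of Kodama and Ishibashi \cite{ki03}.

We use the reduction of the linearized Einstein equations given in that paper. It is a local
computation which does not depend on the signature of the two factors in (\ref{metric}).
Its parameters $2M$, $k^2$ and $\omega^2$ are our $-\mu$, $q$ and $-\omega^2$.
The amplitudes are
\be\label{ampl}
\psi=-\frac{X+Y}{2nr^{n-2}},\qquad h^\tau{}_\tau=\frac{X}{r^{n-2}}+2\psi,\qquad
h^r{}_r=\frac{Y}{r^{n-2}}+2\psi,\qquad h^r{}_\tau=-\frac{i\omega Z}{r^{n-2}} .
\ee
For $m\neq0$ the Einstein equations are equivalent to Eqs.~(2.24) of \cite{ki03}:
\begin{subequations}\label{KI}
\begin{align}
X'&=\frac{n-2}{r}X+\Big(\frac{F'}{F}-\frac2r\Big)Y
+\Big(\frac{q}{r^2F}+\frac{\omega^2}{F^2}\Big)Z,\label{KIa}\\
Y'&=\frac{F'}{2F}(X-Y)-\frac{\omega^2}{F^2}Z,\label{KIb}\\
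Z'&=X,\\
0&=r^2N(X+Y)+FHY-r(n\omega^2-qa)Z .
\end{align}
\end{subequations}
We have collected the coefficients of the constraint into
\be\label{AHN}
H=q-nb,\qquad A=\omega^2-ab,\qquad N=A-\frac{Fb'}{r} .
\ee
From (\ref{ab}) one finds
\be\label{HN}
H'=\frac{\gamma}{r^n},\qquad N'=-\frac{\gamma F}{r^{n+2}},\qquad
N(1)=A(1)=\kappa^2(\nu^2-1).
\ee
Since $\nu\geq1$ for $m\neq0$, it follows that $N>0$ on $(0,1)$.

Now change variables to
\be\label{vars}
\Phi=\frac{FY+raZ}{\sqrt F},\qquad U=\frac{r\,[\,nZ-r(X+Y)\,]}{\sqrt F},\qquad
W=\frac{\sqrt F\,Z}{r^n}.
\ee
Substitution turns (\ref{KI}) into
\be\label{sys}
\Phi'=-\frac{r^nN}{F^2}W,\qquad U'=-\frac{r^nH}{F^2}W,\qquad
W'=-\frac1{r^n}\Big(\Phi+\frac{F}{r^2}U\Big),\qquad \gamma W=NU-H\Phi .
\ee
By (\ref{HN}), the third equation follows from the other three. The first and the last give
$p\Phi'=-(U-H\Phi/N)/\gamma$ with $p=F^2/(r^nN^2)$. The second is then equivalent to
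\be\label{master}
L_q\Phi\equiv-(p\Phi')'+\frac1\gamma\Big(\frac HN\Big)'\Phi=0 .
\ee
Conversely, any solution of (\ref{master}) determines $W$ and $U$, and with them a solution of
(\ref{KI}). The dependence on $q$ is linear,
\be
L_q=L_0+qw,\qquad w=\frac{F}{r^{n+2}N^2}>0 ,
\ee
so (\ref{master}) is the Sturm-Liouville problem $L_0\Phi=k^2w\Phi$, with no singular points
inside the interval. For $n=4$, $K=0$ and $\Phi=r^2\sqrt F\,\xi$ it is the equation for $\xi$
in \cite{l10}, and we owe the choice of variable to \cite{lt85,l10}.

For $m=0$ the off-diagonal amplitude vanishes, and the static equations (4.2b), (4.4) and (4.5)
of \cite{ki03} apply. In terms of $J=FY$ they read
\be\label{m0}
-\Big(\frac{J'}{r^na^2}\Big)'-\frac{nJ}{r^{n+2}a^2}=k^2\frac{J}{r^{n+2}Fa^2},\qquad
X+Y=-\frac{J'}{ra}.
\ee

\subsection{The boundary conditions}\label{bc}

The kinetic terms in $n$ dimensions carry the weight $r^{n-2}$. We therefore admit the modes
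for which $\int r^{n-2}(|\psi|^2+|h_{ij}|^2)\,dr$ is finite, with $h_{ij}$ taken in an
orthonormal frame. By (\ref{ampl}) this means
\be\label{norm}
\int_0^1r^{2-n}\Big(|X|^2+|Y|^2+\frac{\omega^2|Z|^2}{F^2}\Big)dr<\infty .
\ee
Both ends are regular singular points of (\ref{master}) and (\ref{m0}). We check that at each
end (\ref{norm}) selects the principal solution, that is, the one which is negligible compared
with every independent solution.

Let $m\neq0$ and $r\to0$. Then $N\simeq\frac14(n^2-1)\mu^2r^{-2n}$, $p\propto r^{n+2}$ and
$(H/N)'/(\gamma p)\simeq-(n+1)^2/(4r^2)$. The exponent $-(n+1)/2$ is a double root of the
indicial equation. For a solution containing the logarithm, $Z=-F^{3/2}\Phi'/N$ behaves as
$\ln r$. Hence $X\sim1/r$ and (\ref{norm}) diverges.

For the principal solution, $Z$ is analytic with $Z(0)\neq0$. So $X$ is analytic and $Y$ is
meromorphic. Equations (\ref{KIa}) and (\ref{KIb}) take the form
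\be
r\frac{d}{dr}\binom XY=\left[\begin{pmatrix}n-2&-(n+1)\\-\frac{n-1}2&\frac{n-1}2\end{pmatrix}
+O(r)\right]\binom XY+O(r^{n-2}).
\ee
If $(X,Y)$ began with a power $r^j$, $j<n-2$, then $j$ would be an eigenvalue of this matrix.
The eigenvalues are $-1$ and $3(n-1)/2$. The first is excluded because its eigenvector has
$X\neq0$, and the second is too large. Thus $X,Y=O(r^{n-2})$, and the perturbation is bounded
relative to the background at the singularity.

Let $m\neq0$ and $r\to1$. For $\nu>1$ the exponents of $\Phi$ are $(-1\pm\nu)/2$. For $\nu=1$
the function $N$ has a double zero, and the exponents are $3$ and $0$. With the larger exponent,
$X$, $Y$ and $Z/F$ are $O((1-r)^{\nu/2-1})$ for $\nu>1$ and $O((1-r)^{1/2})$ for $\nu=1$.
In both cases (\ref{norm}) converges. With the smaller exponent,
$Y+raZ/F=\Phi/\sqrt F$ is not square integrable.

For $m=0$ the exponents of $J$ at $r=0$ are $-1$ and $-n$. The first gives $X,Y=O(r^{n-2})$,
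while the second gives $Y\sim1/r$. At $r=1$ the exponents are $1$ and $0$, and only the first
makes $Y=J/F$ square integrable. So (\ref{norm}) selects the principal solutions in all cases.
For $m\neq0$ these are the branches used in \cite{l10}.

No solution oscillates at either end, whatever the real value of $k^2$. In this situation the
following facts are standard \cite{weidmann,nz92}. The solutions which are principal at both
ends are the eigenfunctions of the Friedrichs extension. Its spectrum is discrete, simple and
bounded below, and the lowest eigenfunction has no zeros. The number of negative eigenvalues
equals the number of interior zeros of the $k^2=0$ solution which is principal at $r=0$.
It also equals the largest dimension of a space of smooth, compactly supported functions on
which the quadratic form is negative definite.

\subsection{The mass spectrum}\label{spectrum}

We begin with $m=0$. The function
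\be
J_0=\frac{n(n-1)\mu}{2r}-\lambda r^n
\ee
satisfies $J_0'=-nr^{n-1}a$ and $J_0=-r^n(ra)'$. Hence it solves (\ref{m0}) at $k^2=0$, and it
is principal at $r=0$. It decreases strictly from $+\infty$, so it has one zero in $(0,1)$ if
$J_0(1)<0$ and none otherwise. Thus there is exactly one axisymmetric tachyon if
$2\lambda>n(n-1)\mu$, and there is none in the opposite case. For $n\geq3$ this condition is
\be\label{threshold}
\Lambda_{\rm phys}>\Big(\frac{n-2}{n}\Big)^2\Lambda .
\ee
For $n=4$ the threshold is $\Lambda/4$. This value is also the limit of the critical curve found
for flux compactifications in \cite{ksm07}, when the ratio of the warp factors on the two branes
tends to zero.

For $m\neq0$ we complete a square in the quadratic form. This is the classical device of Jacobi,
known in black hole perturbation theory as the $S$-deformation \cite{ik03}.
Put $q=n\beta$, and let $y(r)\neq0$ and $z(r)$ be two functions related by
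\be\label{yz}
(\beta-b)\,y=A+(z-1)\frac{Fb'}{r} .
\ee
Define
\be
s=\frac{Nz}{rFy},\qquad \varphi=\exp\Big(-\int s\,dr\Big),\qquad E=y'-a'z^2 .
\ee
The right hand side of (\ref{yz}) equals $N+zFb'/r$. With (\ref{ab}) this gives
\be
\frac1\gamma\Big(\frac ny-\frac HN\Big)=\frac{Fz}{r^{n+1}Ny}=ps,\qquad
ps^2=\frac{z^2}{r^{n+2}y^2}=-\frac{na'z^2}{\gamma y^2}.
\ee
Since $L_q\varphi/\varphi=(ps)'-ps^2+(H/N)'/\gamma$, we obtain the basic identity
\be\label{key}
L_{n\beta}\,\varphi=-\frac{nE}{\gamma y^2}\,\varphi .
\ee
Equivalently, for any real function $f$,
\be\label{square}
pf'^2+\frac1\gamma\Big(\frac HN\Big)'f^2=p\,(f'+sf)^2-\frac{nE}{\gamma y^2}f^2-(psf^2)' .
\ee

\emph{The number of tachyons is at most one.}
Take $\beta=0$, $z=1$ and $y=-A/b=a-\omega^2/b$. Then $E=\omega^2b'/b^2$, and (\ref{square})
gives
\be\label{positive}
\int_0^1fL_0f\,dr=\int_0^1\left[\Big(\frac{Ff'}{N}-\frac{bf}{rA}\Big)^2
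+\frac{\omega^2f^2}{A^2}\right]\frac{dr}{r^n} .
\ee
This holds for every smooth, compactly supported $f$ which vanishes at the zeros of $A$.
Indeed, $A'>0$, so $f/A$ and $psf^2$ are smooth and the total derivative drops out.

The function $A$ increases from $-\infty$ to $\kappa^2(\nu^2-1)$. For $\nu=1$ it has no zero in
$(0,1)$. The form is then positive on all test functions, and there is no tachyon.
For $\nu>1$ it has exactly one zero $r_1$. Any two dimensional space of test functions contains
an $f\neq0$ with $f(r_1)=0$, and on this $f$ the form is positive.
Hence there is at most one tachyon.

\emph{Comparison with the lowest mode.}
From now on $\nu>1$. Let $\Phi_0>0$ be the lowest eigenfunction and $-q_0$ its eigenvalue,
whose sign is not yet known. Suppose that $y$ and $z$ in (\ref{yz}) are rational functions,
finite and positive on $(0,1]$, and that $z\to1$ and $y/a\to1$ as $r\to0$.

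Near $r=0$ we then have $s=(n+1)/(2r)+O(1)$. Both $\varphi$ and $\Phi_0$ are $r^{-(n+1)/2}$
times an analytic function, so $p(\Phi_0\varphi'-\varphi\Phi_0')=O(r)$.
Near $r=1$ the function $\varphi$ is bounded because $s>0$, and $s$ has a simple pole while
$p=O((1-r)^2)$. The same expression is therefore $O(1-r)$.
Green's formula has no boundary terms, and (\ref{key}) yields
\be\label{compare}
(q_0-n\beta)\int_0^1w\,\Phi_0\varphi\,dr=\frac n\gamma\int_0^1\frac{E}{y^2}\,\Phi_0\varphi\,dr .
\ee
The integral on the left is finite and positive. So whenever $E$ has a fixed sign,
$q_0-n\beta$ has the same sign.

\emph{The lower bound and the existence of the tachyon.}
The function $b/r$ decreases from $+\infty$ to $\kappa$, so there is a unique $r_2\in(0,1)$
with $b(r_2)=\omega r_2$. Take
\be\label{trial}
\beta=b(r_2),\qquad z=\frac{\omega r-b}{\beta-b},\qquad
y=z\Big(a+\frac\omega r\Big)+\frac{Fz'}{r} .
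\ee
This choice is modelled on the exact four dimensional mode of \cite{gd06}.
Differentiating the definition of $z$ gives $(\beta-b)z'=\omega+(z-1)b'$.
Together with $b=F+r^2a$ this shows that
\be
(\beta-b)y=(\omega r-b)\Big(a+\frac\omega r\Big)+\frac Fr\big[\omega+(z-1)b'\big]
=A+(z-1)\frac{Fb'}r ,
\ee
which is (\ref{yz}). Using also $F'=-2ra$, we find
\be
y'=\frac{(\omega r-b)z'+(b'-\omega)z}{r^2}+\frac{Fz''}{r}=a'z^2+\frac{Fz''}{r},
\qquad\text{so that}\qquad E=\frac{Fz''}{r}.
\ee

It remains to show that $z$ is convex. With $x=r/r_2$,
\be
z=1+\frac{\beta}{\beta-K}\,\frac{x^{n-1}(x-1)}{x^{n-1}-1}
=1+\frac{\beta}{\beta-K}\Big[x-1+\frac{x-1}{x^{n-1}-1}\Big],
\ee
where $\beta$ and $\beta-K$ are positive. The second derivative of the bracket is
\be
\frac{(n-1)x^{n-3}P(x)}{(x^{n-1}-1)^3},\qquad P=(n-2)x^n-nx^{n-1}+nx-(n-2).
\ee
We have $P(1)=P'(1)=0$ and $P''=n(n-1)(n-2)x^{n-3}(x-1)$, with derivatives taken in $x$.
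So for $n\geq3$ the polynomial $P$ has the sign of $x-1$, and $z''>0$ for $x\neq1$.
For $n=2$ the function $z$ is linear.

Since $z$ is convex and $z\geq z(0)=1$, it is nondecreasing. Hence $y>0$. Also $y/a\to1$ as
$r\to0$, so (\ref{compare}) applies. It gives $q_0\geq nb(r_2)>n\kappa>0$, and the lowest
mode is a tachyon.

\emph{The upper bound.}
Take $\beta=b(r_1)$ and $z=1$. Since $\omega^2=\beta a(r_1)$, relation (\ref{yz}) gives
\be
y=a+\beta\,\frac{a-a(r_1)}{b-b(r_1)},\qquad
E=\beta\,\frac{d}{dr}\,\frac{a-a(r_1)}{b-b(r_1)} .
\ee
By (\ref{ab}), $da/db=r^{-2}$. Thus $a$ is an increasing and strictly convex function of $b$.
The difference quotient is therefore positive and strictly increasing in $b$, that is,
strictly decreasing in $r$. It follows that $y>0$ and $E\leq0$, with $E\not\equiv0$.
The quotient is $O(r^{-2})$ as $r\to0$, so $y/a\to1$. Now (\ref{compare}) gives $q_0<nb(r_1)$.

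We have proved the following for every background (\ref{metric}) which satisfies (\ref{branch}).
\emph{A harmonic with $\nu=1$ has no scalar tachyon. A harmonic with $\nu>1$ has exactly one,
and its mass obeys}
\be\label{bounds}
n\,b(r_2)\leq-k^2<n\,b(r_1),\qquad\text{where}\qquad
a(r_1)b(r_1)=\omega^2,\qquad b(r_2)=\omega r_2 .
\ee
\emph{Equality holds if and only if $n=2$.}

For a smooth axis the unstable harmonics with $m\neq0$ are thus exactly those with $|m|\geq2$.
Any deficit angle makes $|m|=1$ unstable as well. Both bounds tend to $n\kappa$ as $\nu\to1$,
so this additional tachyon appears with a finite mass.

\subsection{The growth rates}\label{rates}

For $K=0$ we have $n\kappa=\Lambda$, $b=\kappa r^{1-n}$ and
$a>\frac{n-1}{n+1}\kappa r^{-n-1}$. Hence $r_2^{-n}=\nu$ and
$r_1^{-n}<\nu\sqrt{(n+1)/(n-1)}$, and (\ref{bounds}) implies
\be\label{flat}
\Lambda\,\nu^{\frac{n-1}{n}}\leq-k^2<
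\Big(\frac{n+1}{n-1}\Big)^{\frac{n-1}{2n}}\Lambda\,\nu^{\frac{n-1}{n}} .
\ee
In the original model this reads
\be\label{six}
\Lambda\,|m|^{3/4}<-k^2<(5/3)^{3/8}\Lambda\,|m|^{3/4},\qquad |m|\geq2 .
\ee
Since $(5/3)^{3/8}<1.22$, the upper and lower bounds on the growth rate $\sqrt{-k^2}$ differ
by less than $11\%$ for every $m$.

A spatially homogeneous mode of the original model grows faster than
$\exp(\sqrt\Lambda\,|m|^{3/8}t)$. At any fixed $t>0$ this exceeds every power of $m$ and of
$k^2$ as $|m|\to\infty$. So the norm of a perturbation at time $t$ cannot be bounded by the
initial norms of finitely many of its $\theta$ and $t$ derivatives. In this sense the linearized
evolution is ill posed.

For $K\neq0$ the radii $r_1$ and $r_2$ are still of order $\nu^{-1/n}$ at large $\nu$, so
$-k^2$ is again of order $\nu^{(n-1)/n}$. For $K<0$ a tachyon signals instability only below
the Breitenlohner-Freedman bound, that is, for $q>(n-1)^2|K|/4$. This holds for all large $|m|$.
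If $\Lambda\geq0$ it holds for every $\nu>1$, because then $q_0>n\kappa\geq n(n-1)|K|/2$.

We also show that $q_0$ is strictly increasing in $\omega$. For the lowest mode, (\ref{vars})
and Sec.~\ref{bc} give $U/\Phi=(n/a)(1+O(r))$ near $r=0$. From (\ref{sys}),
$(U/\Phi)'=\gamma r^nW^2/(F\Phi)^2\geq0$. Hence $U>0$ and $W'<0$. As $W$ vanishes at $r=1$,
it is positive. For the lowest modes belonging to two values $\omega_1$ and $\omega_2$,
Eq.~(\ref{sys}) gives
\be\label{mono}
(U_1\Phi_2-U_2\Phi_1)'=\frac{r^n}{F^2}\Big[(\omega_1^2-\omega_2^2)(W_1U_2+W_2U_1)
-(q_1-q_2)(W_1\Phi_2+W_2\Phi_1)\Big].
\ee
The combination $U_1\Phi_2-U_2\Phi_1$ is $O(r)$ at $r=0$. It also vanishes at $r=1$, where
$U=O(\Phi)$ and $\Phi\to0$. Integrating (\ref{mono}) shows that $q_1-q_2$ has the sign of
$\omega_1^2-\omega_2^2$.

\subsection{The negative mass Schwarzschild-Tangherlini solution}

Now let $g_{\mu\nu}$ be the metric of the unit $n$-sphere, and put $K=1$, $\lambda=0$ and
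$\tau=-it$. With any $\mu>0$ and $0<r<\infty$, Eq.~(\ref{metric}) becomes the
Schwarzschild-Tangherlini metric with negative mass. The factor $e^{i\omega\tau}$ becomes
$e^{\omega t}$, and $q$ must take one of the values $q_\ell=\ell(\ell+n-1)$.
We first fix $\omega>0$ and treat $q$ as the eigenvalue.

The functions $a$ and $b$ are still positive and decreasing, and $N$ decreases to $\omega^2>0$.
Nothing changes at $r=0$. At infinity $p'/p=O(1/r)$ and
$(H/N)'/(\gamma p)=\omega^2+O(1/r)$. The solutions of (\ref{master}) therefore behave as powers
of $r$ times $e^{\pm\omega r}$ \cite{olver}. They do not oscillate, and the principal one decays
exponentially. Both $ab$ and $b/r$ decrease from $+\infty$ to $0$, so $r_1$ and $r_2$ exist for
every $\omega>0$.

The boundary terms at infinity vanish in (\ref{compare}), because $\varphi$ is decreasing and
$s$ is rational. They also vanish in (\ref{mono}), and $W\to0$ there. The preceding arguments
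therefore apply on $(0,\infty)$. For each $\omega>0$ there is exactly one positive eigenvalue
$q_0(\omega)$. It obeys (\ref{bounds}) and is strictly increasing in $\omega$.

The Wronskian of the two principal solutions, normalized by their leading terms, is jointly
continuous in $(\omega,q)$. Its only zero with $q>0$ is $q_0(\omega)$, which by (\ref{bounds})
stays locally in a compact subset of $(0,\infty)$. Hence $q_0(\omega)$ is continuous.
The same bounds show that $q_0\to n$ as $\omega\to0$ and $q_0\to\infty$ as $\omega\to\infty$.
So $q_0$ takes every value greater than $n$ exactly once, and these values include all
$q_\ell$ with $\ell\geq2$.

Define $r_\ell$ by $nb(r_\ell)=q_\ell$. Then (\ref{bounds}) says that $r_1<r_\ell\leq r_2$,
so that $ab<\omega^2\leq b^2/r^2$ at $r=r_\ell$. We also have $r^2a=\frac{n-1}{n+1}(b-1)$.
This gives the following result. \emph{In every dimension $n+2\geq4$ and for every $\ell\geq2$,
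there is exactly one real $\omega>0$ for which a scalar perturbation proportional to
$e^{\omega t}$ is bounded relative to the background at the singularity and decays at infinity.
It satisfies}
\be\label{STbounds}
\sqrt{\frac{n-1}{n+1}\Big(1-\frac n{q_\ell}\Big)}<\frac{n\,r_\ell\,\omega}{q_\ell}\leq1,
\qquad r_\ell^{\,n-1}=\frac{n(n+1)\mu}{2(\ell-1)(\ell+n)} .
\ee
The amplitudes (\ref{ampl}) are gauge invariant for $\ell\geq2$, so these modes are not pure
gauge. For $n=2$ the upper bound is attained, and with $\mu=2|M|$ we recover the rate
$\omega=(\ell-1)\ell(\ell+1)(\ell+2)/(12|M|)$ of \cite{gd06,cc06}.

\section{Concluding remarks}

The pattern seen numerically in \cite{l10} for $m\leq10$ holds for all $m$. For $m\neq0$ it does
not depend on the dimension or on the two cosmological constants, as long as the internal space
ends on the singularity. In particular, no value of $\Lambda_{\rm phys}$ on this branch
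stabilizes the model. In six dimensions the range $\Lambda/4<\Lambda_{\rm phys}<3\Lambda/10$
has an axisymmetric tachyon in addition.

Another self-adjoint boundary condition for (\ref{master}) at the singularity would not help.
The eigenvalue $-q_0$ is the infimum of the Rayleigh quotient over compactly supported functions,
and these lie in the domain of every self-adjoint extension. The spectrum of any such extension
therefore reaches $-q_0$ or lower.

It was suggested in \cite{l10} that the instability might end in a $\theta$-dependent warped
solution. The generalized Birkhoff theorem (see e.g. \cite{ki03}) restricts this possibility.
With two extra dimensions and maximally symmetric large dimensions, every vacuum solution with a
nonconstant warp factor is locally of the form (\ref{metric}). Our results concern the linearized
vacuum equations. They do not determine the nonlinear end state, nor the effect of additional
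fields which remove the singularity.

\end{document}
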